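# Multi-Mode Localization of Light: Exact Decay Lengths for Absorption and Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the localization length of a disordered waveguide with loss or gain, in the isotropic model, for any number of modes, with or without time-reversal symmetry. The decay rate of each transmission eigenvalue is an explicit rational function of the modulus of the amplification rate. For many modes, the crossover from localization to absorption-limited diffusion is given by a ratio of two Bessel functions.

PACS numbers: 42.25.Dd, 72.15.Rn, 78.45.+h, 02.10.Yn

In a disordered waveguide, both localization and absorption make the transmittance $T$ decay exponentially with the length $L$. Let $l$ be the mean free path and $\sigma$ the rate per unit length at which intensity is amplified ($\sigma>0$) or absorbed ($\sigma<0$). For a single mode the two decay rates add,

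$$\langle\ln T\rangle=-L/\xi+\mathcal O(1),\qquad \xi^{-1}=l^{-1}+|\sigma|. \tag{1}$$

This was derived for absorption in Ref. [1]. For amplification it was seen numerically by Zhang [2] and derived by Paasschens, Misirpashaev, and Beenakker [3]. These authors also found the duality relation $\xi(\sigma)=\xi(-\sigma)$ for any number $N$ of modes.

Duality does not determine the function $\xi(\sigma)$. The standard setting for that problem is the isotropic model of Dorokhov, Mello, Pereyra, and Kumar (DMPK) [4], with symmetry index $\beta=1$ if time-reversal symmetry holds and $\beta=2$ if it is broken. The distribution of the reflection eigenvalues of a long waveguide is known [5], but for $\sigma\neq0$ and $N>1$ the transmission eigenvalues are coupled to eigenvectors. Misirpashaev, Paasschens, and Beenakker [6] obtained the sum of their decay rates and the limit of $\xi$ for $N\gg1$, $|\gamma|\gg N^{-2}$, where $\gamma=\sigma l$. They proposed the interpolation

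$$l/\xi\approx l/\xi_0+\sqrt{|\gamma|(2+|\gamma|)},\qquad \xi_0=\tfrac12(\beta N+2-\beta)\,l, \tag{2}$$

and left the exact solution as an open problem. Brouwer [7] found the distribution of $T$ for many modes, when the diffusive absorption length $\xi_a=(l/2|\sigma|)^{1/2}$ is much smaller than $Nl$. Two exact results have appeared recently for the $N$-channel white-noise Schrödinger equation. Fyodorov [8] obtained the stationary admittance distribution with absorption, and from it the sum of the Lyapunov exponents. Grabsch [9] obtained the individual exponents for $\beta=2$ without absorption.

Here we solve the problem of Ref. [6], for all $N$, all $\sigma\neq0$, and $\beta=1,2$. Put $\alpha=2/\beta-1$ and $g=(N+\alpha)|\gamma|$. Define polynomials in $g$ by

$$\sum_m e_mz^m=e^{2gz}(1+z)^N(1+2z)^\alpha,\qquad Q_n=\det\,[e_{N-n-i+j}]_{i,j=1}^n, \tag{3}$$

with $Q_0=1$ and $e_m=0$ for $m<0$. In terms of Laguerre polynomials, $e_m=L_m^{(N-m)}(-2g)+2\alpha L_{m-1}^{(N-m+1)}(-2g)$. We will prove that the transmission eigenvalues $\mathcal T_1\ge\dots\ge\mathcal T_N$ obey $\langle\ln\mathcal T_n\rangle=-L/\xi_n+\mathcal O(1)$ as $L\to\infty$, with

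$$\boxed{\ \frac1{\xi_n}=|\sigma|+\frac1{(N+\alpha)l}\left[2n-1+\alpha+g\frac{d}{dg}\ln\frac{Q_n}{Q_{n-1}}\right].\ } \tag{4}$$

The decay rates are self-averaging, in the sense that $\langle|L^{-1}\ln\mathcal T_n+\xi_n^{-1}|\rangle\to0$. Since $T=N^{-1}\sum_n\mathcal T_n$ lies between $\mathcal T_1/N$ and $\mathcal T_1$, the multi-mode form of Eq. (1) is

$$\langle\ln T\rangle=-L/\xi+\mathcal O(1),\qquad \frac1\xi=\frac1{\xi_0}+|\sigma|\left(1+\frac{2e_{N-2}}{e_{N-1}}\right). \tag{5}$$

For $N\to\infty$ at fixed $\kappa=2Nl/\xi_a$ this becomes a ratio of modified Bessel functions,

$$\xi=\xi_a\frac{I_2(\kappa)}{I_1(\kappa)}\quad(\beta=1),\qquad\quad \xi=\xi_a\frac{I_1(\kappa)}{I_0(\kappa)}\quad(\beta=2). \tag{6}$$

Eq. (6) covers the regime $\xi_a\simeq Nl$, in which neither absorption nor localization dominates a measured decay length. For amplification our results concern, like those of Ref. [3], the stationary linear wave equation. They do not describe the growth in time above the laser threshold [10].

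To derive Eq. (4) we formulate the model in terms of the $2N\times2N$ transfer matrix, which acts on the amplitudes of right- and left-moving waves. As a function of $s=L/[(N+\alpha)l]$ it satisfies the Stratonovich equation

$$dM_\pm=(\circ\,dW\pm\tfrac12g\Sigma\,ds)M_\pm,\qquad W=\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix},\qquad\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}, \tag{7}$$

with $M_\pm(0)=1$. The upper sign is for amplification. The $N\times N$ matrix $B$ is a complex Brownian motion, symmetric for $\beta=1$, with

$$\langle dB_{ij}\,dB_{pq}^*\rangle=(\delta_{ip}\delta_{jq}+\alpha\,\delta_{iq}\delta_{jp})\,ds,\qquad\langle dB_{ij}\,dB_{pq}\rangle=0 .$$

A slice of thickness $\delta L$ thus has mean reflectance $\delta L/l$ and gain $\sigma\,\delta L$, as in Ref. [6]. Forward scattering would insert block-diagonal unitary factors. These commute with $\Sigma$ and preserve the distribution of $B$, so they do not affect the statistics of the $\mathcal T_n$.

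We write $M=M_+$, with $N\times N$ blocks $M_{ij}$, and denote by $C$ the matrix that interchanges right- and left-movers. For $\beta=1$ the matrix $M$ is complex symplectic: $M^{\rm T}\Sigma CM=\Sigma C$. The duality of Ref. [3] reads $M_-=\Sigma (M^\dagger)^{-1}\Sigma$, so the transmission matrices are $t_\pm=[(M_\mp)_{11}^\dagger]^{-1}$. Moreover, $M_-$ has the same distribution as $CMC$. If $\mu_1\ge\mu_2\ge\dots$ denote singular values, we may therefore take

$$\mathcal T_n=\mu_{N+1-n}^{-2}(M_{11})\quad(\sigma<0),\qquad\mathcal T_n=\mu_{N+1-n}^{-2}(M_{22})\quad(\sigma>0). \tag{8}$$

Let $\|M\|_k=\mu_1\cdots\mu_k$ be the norm of the $k$-th exterior power of $M$. The limit $\Lambda_k=\lim_{s\to\infty}s^{-1}\ln\|M\|_k^2$ exists, almost surely and in the mean, and is not random [11]. We set $\Lambda_0=0$.

The proof has three steps. We relate the $\xi_n$ to the $\Lambda_k$, express $\Lambda_k$ through the normalization of a stationary distribution, and compute that normalization. The first step is the following lemma.

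*For $i=1,2$ and $j\le N$, the quantity $s^{-1}\ln\mu_j^2(M_{ii})$ converges in the mean to $\Lambda_j-\Lambda_{j-1}$, and $\langle\ln\mu_j^2(M_{ii})\rangle=(\Lambda_j-\Lambda_{j-1})s+\mathcal O(1)$.*

Consider absorption first. Eq. (7) gives $d(M^\dagger\Sigma M)=gM^\dagger M\,ds$, hence $M^\dagger\Sigma M\ge\Sigma$. If $M$ maps $(a,b)$ to $(a',b')$, the map $(a',b)\mapsto(a,b')$ is therefore a contraction. Its blocks are, up to a sign, the matrices $M_{11}^{-1},\rho,\rho',\tau$ in the factorization

$$M=\begin{pmatrix}1&0\\\rho&1\end{pmatrix}\begin{pmatrix}M_{11}&0\\0&\tau\end{pmatrix}\begin{pmatrix}1&\rho'\\0&1\end{pmatrix}.$$

All four have norm at most 1, so that

$$1\le\mu_j(M_{11})\le\mu_j(M)\le4\mu_j(M_{11}),\qquad j\le N. \tag{9}$$

This proves convergence for $i=1$. Since $\|M\|_k$ is submultiplicative, it also shows that $\chi(s)=\langle\ln\|M_{11}\|_k\rangle$ is subadditive up to a constant.

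For the opposite inequality we cut the waveguide in two, $M=M''M'$. The distribution of $M''$ is invariant under conjugation by ${\rm diag}(e^{i\theta}U,e^{-i\theta}U^*)$ with $U$ unitary. We may thus replace $M_{11}$ by

$$UM''_{11}U^\dagger M'_{11}+z\,UM''_{12}U^{\rm T}M'_{21},\qquad z=e^{2i\theta}.$$

The function $\ln\|\cdot\|_k$ of this matrix is subharmonic in $z$, so its average over $\theta$ is at least its value at $z=0$. For Haar-distributed $U$, that value is at least $\ln\|M''_{11}\|_k+\ln\|M'_{11}\|_k+\ln|m_k|$. Here $m_k$ is a $k\times k$ minor of a Haar matrix, for which $\langle\ln|m_k|\rangle$ is finite. Hence $|\chi(s+s')-\chi(s)-\chi(s')|$ is bounded, which implies $\chi(s)=\frac12\Lambda_ks+\mathcal O(1)$. This settles $i=1$.

For amplification, Eq. (9) shows that each of the $N$ numbers $\ln[4\mu_j(M_{11})/\mu_j(M_{22})]$ is non-negative. It suffices to bound the average of their sum, that is, to prove

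$$\langle\ln|\det M_{22}|\rangle\ge\tfrac12\Lambda_Ns-\mathcal O(1). \tag{10}$$

Write $M=G''\tilde MG'$, where the outer factors belong to segments of unit length. As above, we may multiply $G''_{21}$ and $G'_{12}$ by phases $z$ and $z'$. Then $\det M_{22}$ is a polynomial of degree $N$ in each phase, with leading coefficient $\det(G''_{21}\tilde M_{11}G'_{12})$. By Jensen's formula, the phase average of $\ln|\det M_{22}|$ is at least the logarithm of the modulus of this coefficient. The transfer matrix $G$ of a unit segment has the same distribution as $G^\dagger$, because the increments in Eq. (7) are Hermitian. Eq. (10) therefore follows if $\langle\ln\mu_N(G_{21})\rangle>-\infty$.

To verify this, split off a last slice of thickness $\epsilon$, so that $G=E\tilde G$ and $G_{21}=(E_{21}+E_{22}\tilde\rho)\tilde G_{11}$. Up to an error of order $\epsilon$ in root mean square, the first factor is $A=\tilde\rho+\delta B^\dagger$, where $\delta B$ is the increment of $B$ in the slice. For $\beta=2$, Cramer's rule shows that $1/(A^{-1})_{ij}$ is the sum of the Gaussian variable $(\delta B^\dagger)_{ji}$ and an independent term. Hence $|(A^{-1})_{ij}|>1/\eta$ has probability at most $\eta^2/\epsilon$. For $\beta=1$ the same holds for the diagonal elements of $(UAU^{\rm T})^{-1}$ with any fixed unitary $U$. Finitely many of these determine the symmetric matrix $A^{-1}$ linearly. Taking $\eta$ of order $\epsilon^{3/4}$ and using $\mu_N(\tilde G_{11})\ge1$, we find in both cases

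$${\rm Prob}\,[\mu_N(G_{21})<\epsilon^{3/4}]=\mathcal O(\epsilon^{1/2}).$$

The logarithm is thus integrable, and the lemma is proved.

In the second step we fix $k\le N$ and follow $k$ waves at once. They form the columns of a $2N\times k$ matrix $\Phi(s)=M(s)\Phi(0)$. Grabsch [9] likewise obtains partial sums of exponents from the normalization of a stationary distribution for $k$ waves. To treat gain and time-reversal symmetry we need further variables. For $\beta=2$ put $\Psi=\Phi$ and $D=1_k$. For $\beta=1$ we adjoin the time-reversed waves, which propagate in the dual waveguide, and put $\Psi=(\Phi,C\Phi^*)$ and $D={\rm diag}(1_k,-1_k)$. In both cases

$$d\Psi=\circ\,dW\,\Psi+\tfrac12g\,\Sigma\Psi D\,ds .$$

The intensity matrix $X=\Psi^\dagger\Psi$ and the flux matrix $F=\Psi^\dagger\Sigma\Psi$ are related by $dF=\frac12g(DX+XD)\,ds$. We introduce a positive definite matrix $Y$ that accumulates the intensity,

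$$dY=gX\,ds,\qquad F=\tfrac12(DY+YD). \tag{11}$$

The second equation is a constraint on the initial values, and is preserved by the evolution. Such a matrix is familiar from Darboux transformations of Dirac systems [12]. For $\beta=2$ we simply have $Y=F$. For $\beta=1$ we give $Y$ the block structure of $X$,

$$Y=\begin{pmatrix}Y_{11}&\zeta\\\zeta^*&Y_{11}^*\end{pmatrix},\qquad\zeta=\zeta^{\rm T}.$$

The constraint then says that $\Phi^\dagger\Sigma\Phi=Y_{11}$ and $\Phi^{\rm T}\Sigma C\Phi=0$, so that $\Phi$ spans an isotropic plane. A fixed unitary change of the row and column bases makes $\Psi$ real, $X$ and $Y$ real symmetric, and $F$ imaginary antisymmetric.

Let $\Omega$ be the manifold of pairs $(\Psi,Y)$ that obey $Y>0$ and the constraint, taken modulo changes of basis $\Phi\to\Phi A$ with $A\in GL(k,\mathbb C)$. Under these $Y$ transforms like $X$. The constraint is regular, because $F$ is invertible. The evolution defines a diffusion on $\Omega$, which does not explode, since $\Psi$ obeys a linear equation and $Y$ increases.

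The measure

$$d\nu=(\det Y)^{-\beta(N+\alpha)}\,\delta\big(F-\tfrac12(DY+YD)\big)\,d\Psi\,dY \tag{12}$$

is invariant under changes of basis. Indeed, $d\Psi$ acquires a factor $|\det A|^{4N}$ and $(\det Y)^\beta$ a factor $|\det A|^4$, while $\delta(F_{11}-Y_{11})\,dY_{11}$ is unchanged. For $\beta=1$, the remaining factors $d\zeta$ and $\delta(F_{12})$ acquire $|\det A|^{2k+2}$ and $|\det A|^{2-2k}$. Dividing by the Haar measure of $GL(k,\mathbb C)$, we obtain a measure on $\Omega$. Up to a constant, this amounts to inserting $\delta(Y_{11}-1)$ in Eq. (12).

We claim that the diffusion has the stationary distribution

$$Z_k^{-1}e^{-gH}d\nu,\qquad H=\tfrac12\beta\,{\rm Tr}\,\Pi,\qquad\Pi=\Psi Y^{-1}\Psi^\dagger. \tag{13}$$

The generator is $\mathcal L_0+gV$. The noise term $\mathcal L_0$ is a sum of squares of vector fields that preserve $\nu$, so it is symmetric. The drift is the vector field with $V\Psi=\frac12\Sigma\Psi D$ and $VY=X$. It preserves $d\Psi\,dY$ and the argument of the delta function, so only the determinant in Eq. (12) contributes to its divergence. Using also $dW^2=(N+\alpha)\,ds$, we find

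$$\mathcal L_0H=2(N+\alpha)H=-{\rm div}_\nu V. \tag{14}$$

The fluctuating part of $dH$ is $2\beta\,{\rm Re}\,{\rm Tr}(dB\,\Pi_{21})$. Since $\Pi_{21}$ is symmetric for $\beta=1$, its variance is

$$\langle dH^2\rangle/ds=2\beta^2(1+\alpha)\,{\rm Tr}\,\Pi_{12}\Pi_{21}=4\beta\,{\rm Tr}\,\Pi_{12}\Pi_{21}. \tag{15}$$

Finally, $VX=\frac12(DF+FD)$, and the constraint gives ${\rm Tr}(Y^{-1}VX)={\rm Tr}(Y^{-1}F)^2$. Therefore

$$VH=\tfrac12\beta\left[{\rm Tr}(\Pi\Sigma)^2-{\rm Tr}\,\Pi^2\right]=-2\beta\,{\rm Tr}\,\Pi_{12}\Pi_{21}. \tag{16}$$

The Fokker-Planck operator $\mathcal L_0-gV-g\,{\rm div}_\nu V$ multiplies $e^{-gH}$ by

$$-g\,(\mathcal L_0H+{\rm div}_\nu V)+g^2\left(\tfrac12\langle dH^2\rangle/ds+VH\right),$$

which vanishes by Eqs. (14)–(16). We will see below that $Z_k(g)$ is finite for all $g>0$. For a non-exploding diffusion with smooth coefficients, a probability measure that solves the time-independent Fokker-Planck equation is stationary [13]. This proves the claim.

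Now start the diffusion in the distribution (13), independently of the disorder. Then $s^{-1}\ln\det\Phi^\dagger\Phi\to\Lambda_k$ in probability. To see this, first let $\Phi(0)$ consist of the first $k$ columns of a Haar matrix in $U(2N)$, or in the unitary symplectic group if $\beta=1$. The singular value decomposition of $M$ can be carried out with the same group. It gives

$$|m_k|^2\,\|M\|_k^2\le\det\Phi^\dagger\Phi\le\|M\|_k^2,$$

where the minor $m_k$ is almost surely non-zero and its distribution does not depend on $s$. This proves convergence for a uniformly distributed plane (isotropic if $\beta=1$). It carries over to Eq. (13), under which the plane has a density with respect to the uniform distribution.

The ratio $(\det Y)^{\beta/2}/\det\Phi^\dagger\Phi$ is a function on $\Omega$ and hence stationary, so its numerator and denominator grow at the same rate. Eq. (11) gives $d\ln(\det Y)^{\beta/2}=gH\,ds$. By Birkhoff's theorem, the average of $gH$ along the waveguide converges to a limit with mean $g\langle H\rangle$. We have just identified this limit with $\Lambda_k$, so

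$$\Lambda_k=g\langle H\rangle=-g\frac{d}{dg}\ln Z_k. \tag{17}$$

The third step is to compute $Z_k$. We drop factors that do not depend on $g$, and write $\Delta$ for the Vandermonde determinant. Consider the distribution of the flux for Gaussian $\Psi$,

$$w(F)=\int d\Psi\;\delta(\Psi^\dagger\Sigma\Psi-F)\,e^{-\frac12\beta\,{\rm Tr}\,\Psi^\dagger\Psi}.$$

It is invariant under $U(k)$ for $\beta=2$ and under $O(2k)$ for $\beta=1$. Let $F$ have eigenvalues $x_j$ (for $\beta=2$) or $\pm x_j$ (for $\beta=1$), with $j=1,\dots,k$. Let $K$ be a matrix of the same type, with $b_j$ in place of $x_j$. A Gaussian integration shows that the average of $\exp(\frac12i\beta\,{\rm Tr}\,KF)$ equals $\prod_j(1+b_j^2)^{-N}$. It follows that, almost everywhere,

$$w\propto\frac{\det[f^{(j-1)}(x_i)]}{\Delta(x)}\quad(\beta=2),\qquad w\propto\frac{\det[f^{(2j-2)}(x_i)]}{\Delta(x^2)}\quad(\beta=1). \tag{18}$$

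Here $f$ is the Fourier transform of $(1+b^2)^{-N}$. It has $2N-2$ continuous derivatives and is given by

$$f(x)\propto\oint du\,\frac{e^{-u|x|}}{(1-u^2)^N}, \tag{19}$$

where the contour is a small circle around $u=1$.

Eq. (18) is an instance of the derivative principle for invariant ensembles [14], and can be verified by transforming back. The eigenvalue Jacobians are $\Delta(x)^2$ and $\Delta(x^2)^2$. By the Harish-Chandra formula [15], the group averages of the Fourier kernel are proportional to $\det[e^{ib_ix_j}]/[\Delta(b)\Delta(x)]$ and $\det[\cos b_ix_j]/[\Delta(b^2)\Delta(x^2)]$. The Vandermonde factors in $x$ cancel. The integral of the remaining two determinants is the determinant of the single integrals (Andréief's identity), and returns $\prod_j(1+b_j^2)^{-N}$.

In the integral for $Z_k$ we set $Y_{11}=1$, so that $F=D$, and substitute $\Psi\to g^{-1/2}\Psi Y^{1/2}$. For $\beta=2$ this gives $Z_k\propto g^{-k(2N-k)}w(g1_k)$. Integrating first over the right-moving amplitudes shows that, for $F>0$, $w$ is $e^{-{\rm Tr}F}$ times a polynomial. By continuity we may let all $x_i\to g$ in Eq. (18), with the result $w(g1_k)\propto\det[f^{(i+j-2)}(g)]$.

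For $\beta=1$ the substitution produces a factor $g^{-2Nk}(\det Y)^N$ from $d\Psi$ and a factor $g^{k(2k-1)}(\det Y)^{1/2-k}$ from the delta function. Hence

$$Z_k\propto g^{-k(2N-2k+1)}\int d\zeta\,(\det Y)^{-k-1/2}\,w\big(gY^{-1/2}DY^{-1/2}\big).$$

Let $y_j\in(0,1)$ be the eigenvalues of $\zeta\zeta^\dagger$. Then $\det Y=\prod_j(1-y_j)$, the measure on complex symmetric matrices is $d\zeta\propto|\Delta(y)|\,d^ky$, and the argument of $w$ has $x_j=g(1-y_j)^{-1/2}$. On changing variables from $y_j$ to $x_j$, all powers of $x_j$ cancel and we obtain

$$Z_k\propto g^{-k(2N-k+1)}\int_{g<x_1<\dots<x_k}d^kx\,\det[f^{(2j-2)}(x_i)]. \tag{20}$$

We insert Eq. (19) in each column and use de Bruijn's integral [16], valid for ${\rm Re}\,u_j>0$:

$$\int_{g<x_1<\dots<x_k}d^kx\,\det[e^{-u_jx_i}]=\prod_j\frac{e^{-gu_j}}{u_j}\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}.$$

After antisymmetrization the derivatives in Eq. (20) supply a factor $\Delta(u^2)$, which turns the last product into $\pm\Delta(u)^2$. Andréief's identity then gives a Hankel determinant. The results for the two symmetry classes combine into

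$$Z_k\propto g^{-k(2N-k+\alpha)}\det[\varphi^{(i+j-2)}(g)]_{i,j=1}^k,\qquad\varphi(g)=\oint\frac{e^{-gu}\,du}{u^\alpha(1-u^2)^N}, \tag{21}$$

which is finite, as required.

The substitution $u=1-2z$ shows that $\varphi\propto e^{-g}h_{N-1}$, where

$$\sum_mh_mz^m=e^{2gz}(1-z)^{-N}(1-2z)^{-\alpha}.$$

Since $dh_m/dg=2h_{m-1}$, row and column operations reduce the determinant in Eq. (21) to a multiple of $e^{-kg}\det[h_{N-k-i+j}]_{i,j=1}^k$. The series $\sum_mh_mz^m$ and $\sum_me_m(-z)^m$ are reciprocal. The last determinant and $Q_{N-k}$ are therefore the two Jacobi-Trudi expressions for the same rectangular Schur function [17], and are equal. Eq. (17) becomes

$$\Lambda_k=k(2N-k+\alpha)+kg-g\frac{d}{dg}\ln Q_{N-k}. \tag{22}$$

This also holds for $k=0$, because $Q_N=1$. By Eq. (8) and the lemma, $(N+\alpha)l/\xi_n=\Lambda_{N+1-n}-\Lambda_{N-n}$. Eq. (4) follows, and so does Eq. (5), since $Q_1=e_{N-1}$ and $de_m/dg=2e_{m-1}$.

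The result takes a simple form for small and for large $N$. For $N=1$ it is Eq. (1). For $N=2$ it reads

$$\frac l\xi=\frac23+|\gamma|+\frac{|\gamma|}{2+3|\gamma|}\quad(\beta=1),\qquad\frac l\xi=\frac12+|\gamma|+\frac{|\gamma|}{1+2|\gamma|}\quad(\beta=2). \tag{23}$$

For $N\to\infty$ at fixed $\kappa$ we have $8Ng\to\kappa^2$. We expand Eq. (3) as

$$e_{N-m}=\sum_{j\ge0}\frac{(2g)^j}{j!}\left[\binom N{m+j}+2\alpha\binom N{m+j+1}\right].$$

The bound $\binom Np\le N^p/p!$ allows us to take the limit term by term, which gives $N^{-m-\alpha}e_{N-m}\to2^\alpha(2/\kappa)^{m+\alpha}I_{m+\alpha}(\kappa)$. Convergence is uniform on bounded sets of complex $\kappa^2$, so the derivatives converge too. For each fixed $n$ we obtain

$$\frac{Nl}{\xi_n}\to\frac{2n-1+\alpha}2+\frac\kappa2\frac d{d\kappa}\ln\frac{\Theta_n}{\Theta_{n-1}},\qquad\Theta_n=\det[I_{n+\alpha+i-j}(\kappa)]_{i,j=1}^n, \tag{24}$$

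with $\Theta_0=1$. The determinant $\Theta_n$ is positive, because $e^{-n\kappa}\Theta_n$ is a transition probability of $n$ non-colliding random walkers [18]. For $n=1$, the identity $I_p'+pI_p/\kappa=I_{p-1}$ turns Eq. (24) into Eq. (6). Its two asymptotes are

$$\frac1\xi\simeq\frac1{\xi_0}+\frac{2N|\sigma|}{2+\alpha}\quad(\kappa\ll1),\qquad\frac1\xi\simeq\frac1{\xi_a}+\frac{1+2\alpha}{4Nl}\quad(\kappa\gg1). \tag{25}$$

Weak loss or gain thus raises the decay rate linearly in $|\sigma|$, whereas the interpolation (2) has a square root. The difference is substantial in the crossover. For $\beta=1$ and $\kappa=3$, Eq. (6) gives $Nl/\xi\approx2.64$, while Eq. (2) gives $3.5$.

Four results of earlier work provide checks, none of which was used in the proof. At $g\to0$, Eq. (4) gives the equally spaced DMPK spectrum [4]. At $k=N$, Eq. (22) gives the sum rule $\sum_nl/\xi_n=N(1+|\gamma|)$ of Ref. [6]. For $N\to\infty$ at fixed $\gamma$, the ratio $e_{N-2}/e_{N-1}$ tends to the positive saddle point of Eq. (3), which solves $2|\gamma|z(1+z)=1$. Eq. (5) then gives $l/\xi=\sqrt{|\gamma|(2+|\gamma|)}$, again as in Ref. [6].

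The fourth check tests the dependence on both $N$ and $\beta$. For absorption, Eq. (4.12) of the preprint version of Ref. [6] states that

$$\frac l\xi=1+|\gamma|-\frac{\langle{\rm Tr}\,rr^\dagger\rangle}N+\frac{\langle v^\dagger rr^\dagger v+\alpha|v^\dagger rv^*|^2\rangle}{N+\alpha},$$

where $r$ is the reflection matrix and $v$ is the leading eigenvector of $tt^\dagger$. To leading order in $1/|\gamma|$, the matrix $r$ is Gaussian and independent of $v$, with $\langle|r_{ij}|^2\rangle=(1+\alpha\delta_{ij})/2g$. This gives

$$\frac l\xi\simeq1+|\gamma|-\frac{(N-1)(N+2\alpha)}{2(N+\alpha)^2|\gamma|},$$

in agreement with the expansion of Eq. (5).

In conclusion, we have determined all $N$ localization lengths of the isotropic waveguide with absorption or amplification, for both symmetry classes. Eq. (4) contains the duality relation and the single-mode localization length of Ref. [3] as special cases, and replaces the interpolation of Ref. [6] by an exact formula. The coupling between transmission eigenvalues and eigenvectors is avoided by following $k$ waves together with their accumulated intensity, for which the stationary distribution is explicit.

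---

[1] R. Rammal and B. Douçot, J. Phys. (France) **48**, 509 (1987); V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994).

[2] Z.-Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[3] J. C. J. Paasschens, T. Sh. Misirpashaev, and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996); cond-mat/9602048.

[4] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988). For a review, see C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[5] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).

[6] T. Sh. Misirpashaev, J. C. J. Paasschens, and C. W. J. Beenakker, Physica A **236**, 189 (1997); cond-mat/9607118.

[7] P. W. Brouwer, Phys. Rev. B **57**, 10526 (1998).

[8] Y. V. Fyodorov, arXiv:2611.21067.

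[9] A. Grabsch, arXiv:2611.34455.

[10] X. Jiang, Q. Li, and C. M. Soukoulis, Phys. Rev. B **59**, R9007 (1999).

[11] H. Furstenberg and H. Kesten, Ann. Math. Stat. **31**, 457 (1960); J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).

[12] A. L. Sakhnovich, Inverse Problems **10**, 699 (1994); arXiv:0909.1537.

[13] P. Echeverría, Z. Wahrsch. Verw. Gebiete **61**, 1 (1982); S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, New York, 1986), Theorem 4.9.17.

[14] M. Kieburg and J. Zhang, Adv. Math. **413**, 108833 (2023).

[15] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[16] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955).

[17] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Sec. I.3.

[18] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).
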